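\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BP}{\mathcal{BP}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Generalized intersection bodies and ellipsoids]
{A Bourgain--Lindenstrauss--Milman Theorem for Generalized Intersection Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intersection bodies are the limits of radial sums of ellipsoids, just as
zonoids are the limits of Minkowski sums of segments. We determine how many
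ellipsoids are needed. Every convex intersection body in $\Real^n$ is within
$1+\eps$ of a radial sum of $e^{C/\eps}n$ ellipsoids. For convex members of
Zhang's class of generalized $k$-intersection bodies, the number is
$e^{C_k/\eps}n^{\max(1,k/2)}$, with an extra factor $\log^3n$ when $k=2$.
The power of $n$ is optimal and, in contrast with zonoids, so is the
exponential dependence on $1/\eps$. The theorem extends to all real exponents,
and off the integers the dependence on $1/\eps$ is polynomial. We also disprove
E.~Milman's Covering Property Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Write $D_n$ and $S^{n-1}$ for the Euclidean ball and sphere in $\Real^n$, and
$G(n,m)$ for the manifold of $m$-dimensional subspaces. Bodies and ellipsoids
are always symmetric about the origin. A star-body $K$ has Minkowski functional
$\norm{x}_K$ and radial function $\rho_K(x)=\norm{x}_K^{-1}$. For $p>0$, the
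\emph{$p$-radial sum} of ellipsoids $\E_1,\dots,\E_N$ is the star-body $L$ with:
\[
\rho_L^p=\rho_{\E_1}^p+\dots+\rho_{\E_N}^p .
\]
Let $\sigma_E$ be the Haar probability measure on $S^{n-1}\cap E$, let
$R_mf(E)=\int f\,d\sigma_E$, $E\in G(n,m)$, be the Spherical Radon Transform,
and let $R_m^*$ be its dual.

A star-body $K$ is a \emph{$k$-Busemann--Petty body}, $K\in\BP_k^n$, if
$\rho_K^k=R_{n-k}^*(d\mu)$ for some non-negative measure $\mu$ on $G(n,n-k)$.
For $k=1$ these are the intersection bodies of Lutwak \cite{Lutwak}. The general
class was introduced by Zhang \cite{Zhang}, who showed that it governs the
Busemann--Petty problem for sections of codimension $k$. E.~Milman
\cite{Milman1} studied its structure alongside that of the $k$-intersection
bodies of Koldobsky \cite{Koldobsky}. The two questions behind that study are
now answered: the classes differ for $2\le k\le n-2$ \cite{Milman2}, and all
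convex bodies belong to $\BP_k^n$ when $k\ge n-3$ \cite{LLX}.

The basic description of these bodies is due to Goodey and Weil \cite{GW} for
$k=1$, and to Grinberg and Zhang \cite{GZ} in general. Denoting by $\D_{-p}^n$
the closure, in the radial metric, of the finite $p$-radial sums of ellipsoids,
it reads:
\[
\BP_k^n=\D_{-k}^n .
\]
As stressed in \cite{Milman1}, the same construction with a positive exponent
$q$ in place of $-p$ produces the unit balls of the subspaces of $L_q$. On the
positive side there is a precise quantitative theory. After the work of
Schechtman \cite{Schechtman}, it was shown by Bourgain, Lindenstrauss and
V.~Milman \cite{BLM} that for $q\ge1$ and fixed $\eps$, up to logarithms,
$n^{\max(1,q/2)}$ linear functionals suffice to reproduce the norm within
$1+\eps$. The dependence on $1/\eps$ is polynomial, and the case $q=1$ is the
approximation of zonoids by zonotopes. See Talagrand \cite{Talagrand} for a
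sharper bound, \cite{SZ} for $q<1$, and \cite{RR}, \cite{DK}, \cite{PT} for the
recent removal of the logarithms.

On the negative side, the proofs in \cite{GW}, \cite{GZ} and \cite{Milman1} are
qualitative, and we know of no earlier estimate for the number of summands. Our
purpose is to supply this half of the theory. Let $N_p(K,\eps)$ be the least $N$
such that some $p$-radial sum $L$ of $N$ ellipsoids satisfies
$K\subset L\subset(1+\eps)K$, and put:
\[
n_p=\begin{cases} n & 0<p<2,\\ n\log^3 n & p=2,\\ n^{p/2} & p>2.\end{cases}
\]

\smallskip
\noindent\textbf{Approximation Theorem. }\emph{Let $0<p<n-1$ and
$0<\eps\le1/5$. For every convex body $K\in\D_{-p}^n$:
\[
N_p(K,\eps)\le
\begin{cases}
e^{C_p/\eps}\,n_p & \text{if $p$ is an integer,}\\
\eps^{-C_p}\,n_p & \text{otherwise,}
\end{cases}
\]
where $C_p$ depends only on $p$. In particular, every convex intersection body
in $\Real^n$, $n\ge3$, is within $1+\eps$ of a radial sum of $e^{C/\eps}n$
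ellipsoids.}
\smallskip

Without convexity there is no bound at all (Remark \ref{rem:star}). The
exponential factor, which appears exactly for the classes $\BP_k^n$, cannot be
avoided:

\smallskip
\noindent\textbf{Optimality Theorem. }\emph{
\begin{enumerate}
\item For every $p>0$, the cross-polytope $B_1^n$ belongs to $\D_{-p}^n$, and
$N_p(B_1^n,1/5)\ge c_p\,n^{\max(1,p/2)}$ with $c_p>0$ depending only on $p$.
\item For all integers $k\ge1$ and $n\ge6k+10$, there are an infinitely smooth
convex body $K\in\BP_k^n$ and $c>0$ such that $N_k(K,\eps)\ge c\,e^{c/\eps}$ for
all $0<\eps\le1/5$.
\end{enumerate}}

Thus for fixed $\eps$ and $p\ne2$, the worst case is exactly of order
$n^{\max(1,p/2)}$. The two lower bounds use different bodies, and we do not
claim that their product is a lower bound. We also do not know whether a
logarithm is needed at $p=2$.

The sampling method used for $L_q$ does not apply directly. The summands of a
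given representation may be arbitrarily close to singular measures, so there is
no control on their moments. A single summand can also dominate the whole sum
along its long axes. We therefore build a new representation before sampling.

After the preliminaries of Section \ref{sec:prelim}, we construct in Section
\ref{sec:norm} a random Euclidean norm which is comparable to $\norm{\cdot}_K$
in probability and has a very thin lower tail. This is where the number $n_p$
arises. In Section \ref{sec:upper} we average the given representation over
translations in one subspace of dimension about $p$, with the random norm
setting the scale. Convexity makes the error independent of $n$, and the new
representation can be sampled. The Optimality Theorem is proved in Section
\ref{sec:lower}.

The Appendix, which is independent of the rest, settles a further question from
\cite{Milman1}. The Covering Property Conjecture posed there asserts that a
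closed set $Z\subset G(n,n-k)$ whose members cover $S^{n-1}$ supports a finite
non-negative measure $\mu$ with $R_{n-k}^*(d\mu)\ge1$. This is obvious for
$k=n-1$.

\smallskip
\noindent\textbf{Covering Theorem. }\emph{The Covering Property Conjecture is
false for all $n\ge3$ and $1\le k\le n-2$.}

\section{Further Notations and Known Results}\label{sec:prelim}

\subsection{Notations}
We write $|x|$ for the standard Euclidean norm and $\sigma$ for the Haar
probability measure on $S^{n-1}$. A \emph{Euclidean seminorm} is a function
$x\mapsto|Ax|$ with $A$ linear.

Until the end of Section \ref{sec:upper}, we fix $0<p<n-1$ and a convex body
$K\in\D_{-p}^n$, and abbreviate $\norm{x}=\norm{x}_K$. A \emph{unit vector} is a
point of $\partial K$. The positive constants $c,C$, and those implicit in
$O(\cdot)$, depend only on $p$. By definition, for every $0<\delta\le1/2$ there
is a finite sum:
\begin{equation}\label{eq:g}
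g(z)=\sum_i|A_iz|^{-p},\quad A_i\in GL(n),\quad\text{with}\quad
\big|\,g(z)\norm{z}^p-1\,\big|\le\delta\quad\forall z\neq0 .
\end{equation}
We will also use the identity:
\begin{equation}\label{eq:mix}
a^{-p}=c\int_0^\infty t^{p/2-1}e^{-ta^2/2}\,dt,\qquad a>0 .
\end{equation}

\subsection{Averages over a small subspace}
Let $F\subset\Real^n$ be any subspace of dimension $d=\lfloor p\rfloor+1$ or
$d=\lfloor p\rfloor+2$; note that $d\le n$. By John's theorem, $F$ carries a
Euclidean norm with $\norm{y}\le|y|_F\le\sqrt d\norm{y}$. Lebesgue measure on
$F$, and the standard Gaussian vector $G$ in $F$, refer to this norm.

If $y_0\in F$ is nearest to $x\in\Real^n$ in $\norm{\cdot}$, then
$\norm{y-y_0}\le2\norm{x-y}$ for $y\in F$. Hence:
\begin{equation}\label{eq:nearest}
\norm{x-y}\ge c\,|y-y_0|_F\qquad\forall y\in F .
\end{equation}
In particular, for $0<r<d$ and $\tau>0$:
\begin{equation}\label{eq:negmom}
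\EE\norm{x+\tau G}^{-r}\le C(r,d)\,\tau^{-r}\qquad\forall x\in\Real^n .
\end{equation}

\begin{lem}\label{lem:shift}
For every unit vector $x$ and $\tau>0$:
\[
\big|\,\EE\norm{x+\tau G}^{-p}-1\,\big|\le C\min(1,\tau).
\]
\end{lem}
\begin{proof}
For $\tau\ge1$ use (\ref{eq:negmom}). Let $\tau<1$. On the event
$\tau|G|_F\le1/2$, the triangle inequality gives
$|\norm{x+\tau G}^{-p}-1|\le C\tau|G|_F$. The complementary event has
probability at most $Ce^{-c/\tau^2}$. By H\"older's inequality and
(\ref{eq:negmom}) with $r=(p+d)/2$, it contributes at most
$C\tau^{-p}e^{-c/\tau^2}\le C\tau$.
\end{proof}

\subsection{Sampling quadratic forms}

\begin{thm}\label{thm:VC}
Let $Q_1,\dots,Q_M$ be independent copies of a random non-negative quadratic
form $Q$ on $\Real^n$, and let $t>0$. With probability at least $1-e^{-2Mt^2}$:
\[
\sup_{x\in\Real^n}\left|\frac{\#\{i:Q_i(x)<1\}}{M}-\PP(Q(x)<1)\right|
\le C_0\sqrt{\frac nM}+t ,
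\]
where $C_0$ is a universal constant.
\end{thm}

This is a standard consequence of three results. By Warren's theorem
\cite{Warren}, $m\ge n$ polynomials of degree at most two on $\Real^n$ realize
at most $(Cm/n)^n$ sign patterns. So the sets $\{Q:Q(x)<1\}$, $x\in\Real^n$, form
a class of Vapnik--Chervonenkis dimension $O(n)$. The expected supremum is then
at most $C_0\sqrt{n/M}$ \cite[Theorem 8.3.23]{Vershynin}, and the bounded
differences inequality gives the tail. The supremum is measurable, since it may
be taken over rational $x$.

\subsection{Fourier transforms}
The following facts are needed only in Section \ref{sec:lower}; see
\cite{KoldobskyBook} or \cite[Section 2]{Milman1}. Fix an integer
$1\le k\le n-1$. Extend an even $\psi\in C^\infty(S^{n-1})$ to be homogeneous of
degree $-k$. Its Fourier transform restricts to a smooth even function
$\psi^\wedge$ on the sphere, and $1^\wedge=c(n,k)>0$ is constant. Koldobsky
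showed that $\psi\mapsto\psi^\wedge$ is symmetric with respect to $\sigma$, and
that:
\begin{equation}\label{eq:kold}
R_{n-k}(\psi^\wedge)(P^\perp)=c(n,k)\,R_k\psi(P)\qquad\forall P\in G(n,k).
\end{equation}

\section{A Random Euclidean Norm}\label{sec:norm}

Kalton and Koldobsky \cite{KK} proved that convex $k$-intersection bodies are
isomorphic, uniformly in the dimension, to unit balls of subspaces of $L_q$ for
$0<q<1$. The first lemma is a weak-type form of their result. We include a
direct proof.

\begin{lem}\label{lem:zeta}
There is a random vector $\zeta\in\Real^n$ such that for all unit vectors $x$
and $t>0$:
\[
\PP(|\scalar{\zeta,x}|>t)\le C/t,\qquad \PP(|\scalar{\zeta,x}|\ge1)\ge1/3 .
\]
\end{lem}
\begin{proof}
Take $\dim F=\lfloor p\rfloor+2>p+1$, and let $\phi(x)=\EE\norm{x+G}^{-p}$. By
(\ref{eq:mix}), the function $x\mapsto\EE g(x+G)$ is a mixture of centered
Gaussian functions, and it is finite at $0$. It is therefore continuous and
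positive-definite. As $\delta\to0$ it converges uniformly to $\phi$, by
(\ref{eq:g}) and (\ref{eq:negmom}). Bochner's theorem now gives a random vector
$\zeta$ with $\EE\cos\scalar{\zeta,x}=\phi(x)/\phi(0)$.

Clearly $\phi(0)\ge c$. By the triangle inequality and (\ref{eq:negmom}):
\[
\phi(0)-\phi(x)\le p\norm{x}\,\EE\norm{G}^{-p-1}\le C\norm{x}.
\]
The first assertion follows from the elementary estimate
$\PP(|Z|>t)\le Ct\int_0^{1/t}(1-\EE\cos sZ)\,ds$.

By Lemma \ref{lem:shift}, $\phi(x)\le C\norm{x}^{-p}$. So there is $R=R(p)$ such
that $\EE\cos\scalar{\zeta,x}\le1/4$ when $\norm{x}=R$. Since
$\frac23\cos\frac12-\frac13>\frac14$, we have
$\PP(|\scalar{\zeta,x}|\ge1/2)\ge1/3$ for these $x$. Replace $\zeta$ by
$2R\zeta$.
\end{proof}

\begin{prop}\label{prop:eta}
There is a random Euclidean norm $\eta$ on $\Real^n$ with the following
properties.
\begin{enumerate}
\item For all unit vectors $x$ and $t>0$, $\PP(\eta(x)>t)\le C/t$ and
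$\EE\,\eta(x)^{-p-1}\le C$.
\item For every $N$, with probability at least $3/4$, independent copies
$\eta_1,\dots,\eta_N$ satisfy, for all unit vectors $x$ and all $0<s\le1$:
\[
\sum_{i=1}^N\eta_i(x)^{-p}\,\mathbf 1_{\{\eta_i(x)<s\}}\le C(n_p+Ns).
\]
\end{enumerate}
\end{prop}

\begin{proof}
In this proof $m$ runs over the powers of two in $[1,n]$. Let
$\theta=\min(\frac12,\frac{|p-2|}{4p})$ if $p\ne2$, and $\theta=\frac12$ if
$p=2$. Put:
\[
a_m=m^{-\theta}+(m/n)^\theta+\frac1{\log 2n},\qquad u_m=\frac{a_m}{6\sqrt m}.
\]
Then $a_m\le3$, $\sum_ma_m\le C$ and $u_m\ge1/(6m)$. Moreover:
\begin{equation}\label{eq:np}
\sum_m\frac nm\,u_m^{-p}\le C\,n_p .
\end{equation}
To see this, bound $a_m$ from below by its first term when $p<2$, by its second
term when $p>2$, and by its third term when $p=2$. In the first two cases the
resulting sum is geometric.

Choose a Euclidean norm with $\norm{x}\le|x|_J\le\sqrt n\norm{x}$, and
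independent copies $\zeta_{m,j}$ of $\zeta$. Define:
\[
\eta(x)^2=\frac{|x|_J^2}{n}
+\sum_m\frac{a_m^2}{m^2}\sum_{j=1}^m\scalar{\zeta_{m,j},x}^2 .
\]
Let $x$ be a unit vector. The first term is at most $1$. By Lemma
\ref{lem:zeta}, $\EE\min(1,\lambda^2\scalar{\zeta,x}^2)\le C\lambda$ for
$\lambda>0$. Since $\min(1,\cdot)$ is subadditive, the double sum exceeds $t^2$
with probability at most $\sum_m m\cdot Ca_m/(mt)\le C/t$. This proves the upper
tail estimate.

Call the block $m$ \emph{bad for $x$} if fewer than $m/4$ of the numbers
$|\scalar{\zeta_{m,j},x}|$ are at least $1$. By Hoeffding's inequality, this has
probability at most $e^{-m/72}$. If no block is bad, then $\eta(x)\ge a_1\ge1$.
Otherwise:
\begin{equation}\label{eq:bad}
\eta(x)\ge u_m,\quad\text{where $m$ is the largest bad block.}
\end{equation}
Indeed, if $2m\le n$, then the block $2m$ is not bad and $a_{2m}\ge a_m/2$, so
$\eta(x)\ge a_m/(4\sqrt{2m})$. If $2m>n$, then
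$\eta(x)\ge n^{-1/2}>(2m)^{-1/2}$. It follows that:
\[
\EE\,\eta(x)^{-p-1}\le1+\sum_me^{-m/72}(6m)^{p+1}\le C .
\]

We turn to (2). Let $C_1$ be a large universal constant, and set:
\[
r_m=\left\lceil C_1n/m+eNe^{-m/576}\right\rceil .
\]
Fix $m$ with $r=r_m\le N$, and fix $r$ of the $N$ copies. Suppose that for some
unit vector $x$, the block $m$ is bad in each of these copies. Then for the $rm$
forms $\scalar{\zeta,\cdot}^2$ involved, the supremum in Theorem \ref{thm:VC}
exceeds $\frac13-\frac14=\frac1{12}$. As $C_0\sqrt{n/(rm)}\le\frac1{24}$, this
has probability at most $e^{-rm/288}$.

There are at most $(eN/r)^r\le e^{rm/576}$ ways to choose the copies, and at
most $n$ values of $m$. So outside an event of probability
$ne^{-C_1n/576}\le1/4$, for every $m$ and every unit vector $x$, the block $m$
is bad in fewer than $r_m$ copies.

Group the indices $i$ with $\eta_i(x)<s$ according to their largest bad block.
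By (\ref{eq:bad}), the sum in (2) is at most:
\[
\sum_{m:\,u_m<s}r_mu_m^{-p}
\le(C_1+1)\sum_m\frac nm\,u_m^{-p}+eNs\sum_me^{-m/576}u_m^{-p-1}.
\]
By (\ref{eq:np}) and $u_m\ge1/(6m)$, this is at most $C(n_p+Ns)$.
\end{proof}

Note that by (1), the expectations of $\eta(x)^{-p}$, $\eta(x)^{1/2}$ and
$|\log\eta(x)|$ are all at most $C$ for unit vectors $x$.

\section{The Approximation Theorem}\label{sec:upper}

We first show that $\norm{x}^{-p}$ has an approximate representation in which
every Euclidean norm dominates a fixed multiple of $\eta$.

\begin{prop}\label{prop:reg}
Let $0<\eps\le1/5$. There are numbers $\Lambda\ge c$ and $0<\kappa\le1$, and a
random Euclidean seminorm $q$, defined jointly with $\eta$, such that for all
unit vectors $x$:
\[
\EE\big(q(x)^2+\kappa^2\eta(x)^2\big)^{-p/2}=\Lambda\,(1+O(\eps)).
\]
Here $\kappa=e^{-1/\eps}$ if $p$ is an integer, and $\kappa=\eps^C$ otherwise.
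\end{prop}

\begin{proof}[Proof for integer $p=k$]
Let $g$ be as in (\ref{eq:g}) with $\delta=\kappa$. Take $\dim F=k+1$, and put
$\varphi_\tau(y)=(|y|_F^2+\tau^2)^{-(k+1)/2}$. We claim that there is a finite
measure $\nu$ on the linear maps $\Xi:\Real^n\to\Real^k$ such that for all
$x\in\Real^n$ and $\tau>0$:
\begin{equation}\label{eq:crofton}
\int_Fg(x-y)\varphi_\tau(y)\,dy=\int\big(|\Xi x|^2+\tau^2\big)^{-k/2}d\nu(\Xi).
\end{equation}

It is enough to consider $g(z)=|Az|^{-k}$. Let $\Gamma$ be the product of a
standard Gaussian $k\times n$ matrix and $A$. For $z\ne0$, the density
$\gamma_z$ of $\Gamma z$ satisfies $\gamma_z(u)\le\gamma_z(0)=(2\pi)^{-k/2}g(z)$.
Let $\Gamma_F$ be the restriction of $\Gamma$ to $F$, and let
$U=(\Gamma_F\Gamma_F^*)^{1/2}$. The line $\{y\in F:\Gamma y=v\}$ has distance
$|U^{-1}v|$ from the origin. The integral of $\varphi_\tau$ over it is therefore
$b_k(|U^{-1}v|^2+\tau^2)^{-k/2}$, for a constant $b_k>0$.

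Push the measure $\PP\otimes\varphi_\tau\,dy$ forward under
$(\Gamma,y)\mapsto\Gamma(x-y)$, and compute the density of the image in the two
possible orders. For almost every $u\in\Real^k$ we get:
\[
\int_F\gamma_{x-y}(u)\varphi_\tau(y)\,dy
=b_k\,\EE\,\frac{\big(|U^{-1}(\Gamma x-u)|^2+\tau^2\big)^{-k/2}}{\det U}.
\]
Both sides are continuous in $u$, by dominated convergence. On the left,
$g(x-\cdot)\varphi_\tau$ is integrable by (\ref{eq:nearest}). On the right,
$\EE(\det U)^{-1}<\infty$, because $\det U$ is at least a constant multiple of a
product of independent $\chi$ variables with $2,\dots,k+1$ degrees of freedom.
Setting $u=0$ proves (\ref{eq:crofton}), with $\Xi=U^{-1}\Gamma$. The case $x=0$,
$\tau=1$ of (\ref{eq:crofton}) shows that the total mass $|\nu|$ lies between
$c$ and $C$.

Next, let $\omega$ be the surface area of the unit sphere of $F$. For a unit
vector $x$ and any $\tau>0$:
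\begin{equation}\label{eq:log}
\int_F\norm{x-y}^{-k}\varphi_\tau(y)\,dy=\omega\log_+(1/\tau)+O(1).
\end{equation}
Indeed, on the ball $|y|_F\le1/2$ we have $\norm{x-y}^{-k}=1+O(|y|_F)$. The
integral of $\varphi_\tau$ over this ball is $\omega\log_+(1/\tau)+O(1)$, and
that of $|y|_F\varphi_\tau$ is $O(1)$. Outside the ball, the integrand is at most
$C|y-y_0|_F^{-k}|y|_F^{-k-1}$, by (\ref{eq:nearest}). The part with
$|y-y_0|_F\le1$ contributes $O(1)$, since $k<\dim F$. So does the rest, where we
bound the product by $|y-y_0|_F^{-2k-1}+|y|_F^{-2k-1}$.

Let $q(x)=|\Xi x|$, where $\Xi$ has law $\nu/|\nu|$ and is independent of
$\eta$. Apply (\ref{eq:crofton}) and (\ref{eq:log}) with $\tau=\kappa\eta(x)$,
and note that $|\log_+(1/\tau)-\log(1/\kappa)|\le|\log\eta(x)|$. This gives:
\[
|\nu|\;\EE\big(q(x)^2+\kappa^2\eta(x)^2\big)^{-k/2}
=(1+O(\kappa))\big(\omega\log(1/\kappa)+O(1)\big)=\frac\omega\eps+O(1).
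\]
Take $\Lambda=\omega/(\eps|\nu|)$.
\end{proof}

\begin{proof}[Proof for non-integer $p$]
Let $k=\lceil p\rceil$ and $\alpha=p-k+1\in(0,1)$. Let $g$ be as in
(\ref{eq:g}) with $\delta=\eps^2$, and take $\dim F=k$. For a positive-definite
operator $S$ on $F$ and $v\in F$, put:
\[
h_S(v)=(\det S)^{-1/2}\scalar{S^{-1}v,v}_F^{-p/2},\qquad H_S(v)=\EE\,h_S(v+G).
\]
By (\ref{eq:mix}) and Gaussian integration:
\[
H_S(v)=c\int_0^\infty t^{p/2-1}\det(S+tI)^{-1/2}
\exp\Big(-\frac t2\scalar{(S+tI)^{-1}v,v}_F\Big)dt .
\]
Suppose that the largest eigenvalue of $S$ is $1$. The integrand is then at most
$w(t)=t^{\alpha/2-1}(1+t)^{-1/2}$, which is integrable, and
$c\le H_S(0)\le C$. Now replace $S$ by $S+\beta I$ and differentiate the
integrand in $\beta\ge0$. Since $ae^{-a}\le1$, the derivative is at most
$Cw(t)/t$ in absolute value. Hence for $0<\beta\le1$ and all $v\in F$:
\begin{equation}\label{eq:beta}
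|H_{S+\beta I}(v)-H_S(v)|\le C\int_0^\infty w(t)\min(1,\beta/t)\,dt
\le C\beta^{\alpha/2}.
\end{equation}

With $\Gamma$ as in the integer case, $|Az|^{-p}=c\,\EE|\Gamma z|^{-p}$, because
$p<k$. Almost surely $\Xi=\Gamma_F^{-1}\Gamma$ is a projection onto $F$, and
$|\Gamma z|^{-p}$ is a constant multiple of $h_S(\Xi z)$, for some $S$ with
largest eigenvalue $1$. So there is a non-negative measure $\nu$ on such pairs
$(S,\Xi)$ with $g(z)=\int h_S(\Xi z)\,d\nu$. Consequently:
\begin{equation}\label{eq:H}
\EE\,g(x+\tau G)=\tau^{-p}\int H_S(\Xi x/\tau)\,d\nu .
\end{equation}
The case $x=0$, $\tau=1$ again gives $c\le|\nu|\le C$.

Define $\beta$ by $\beta^{\alpha/2}=\delta^{p+1}$. Choose $(S,\Xi)$ with law
$\nu/|\nu|$, independently of $\eta$, and write $h_{S+\beta I}(v)=|Bv|_F^{-p}$.
The eigenvalues of $S+\beta I$ lie in $[\beta,2]$, so
$|Bv|_F\ge c\beta^{k/(2p)}|v|_F$. Write $\eta(x)=|A_\eta x|$, and let
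$W:\Real^n\to F$ be the product of an independent standard Gaussian matrix and
$A_\eta$. Given $\eta$, the vector $Wx$ is distributed as $\eta(x)G$. Define:
\[
q(x)=|B(\Xi x+\delta Wx)|_F .
\]
Let $x$ be a unit vector and $\tau=\delta\eta(x)$. By (\ref{eq:beta}),
(\ref{eq:H}) and Lemma \ref{lem:shift}:
\[
|\nu|\;\EE\,q(x)^{-p}
=1+O\big(\delta+\EE\min(1,\tau)+\beta^{\alpha/2}\,\EE\tau^{-p}\big)
=1+O(\sqrt\delta).
\]
It remains to insert the term $\kappa^2\eta^2$. Let $b=(k-p)/2\in(0,1)$. Then:
\[
0\le q^{-p}-(q^2+\kappa^2\eta^2)^{-p/2}\le Cq^{-p}\min(1,\kappa\eta/q)
\le C(\kappa\eta)^bq^{-p-b}.
\]
Since $p+b<k$, we may integrate first over $W$. The expectation of the right
hand side is at most
$C\kappa^b(\delta\beta^{k/(2p)})^{-p-b}\,\EE\,\eta(x)^{-p}$. This is $O(\eps)$
when $\kappa$ is a large enough power of $\eps$. Take $\Lambda=1/|\nu|$.
\end{proof}

\begin{proof}[Proof of the Approximation Theorem]
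Let $Q=q^2+\kappa^2\eta^2$ be given by Proposition \ref{prop:reg}. It is a random
positive-definite quadratic form. Let $f=Q^{-p/2}$, and set:
\[
s=\eps\kappa^p,\qquad T=(\kappa s)^{-p},\qquad N=\lceil T^2n_p/\eps^2\rceil .
\]
Take $N$ independent copies $(Q_i,\eta_i)$ of $(Q,\eta)$, and let
$f_i=Q_i^{-p/2}$. With positive probability, both Proposition \ref{prop:eta}(2)
and the estimate of Theorem \ref{thm:VC} with $t=N^{-1/2}$ hold. Fix such a
sample, and let $x$ be any unit vector.

Since $f\le(\kappa\eta)^{-p}$, we have
$(f-T)_+\le\kappa^{-p}\eta^{-p}\mathbf 1_{\{\eta<s\}}$. So Proposition
\ref{prop:eta} yields:
\[
\EE(f(x)-T)_+\le C\kappa^{-p}s=C\eps,
\]
\[
\frac1N\sum_i(f_i(x)-T)_+\le C\kappa^{-p}\Big(\frac{n_p}N+s\Big)\le C\eps .
\]
On the other hand,
$\min(f(x),T)=\int_0^T\mathbf 1_{\{Q(u^{1/p}x)<1\}}\,du$. So Theorem
\ref{thm:VC} yields:
\[
\Big|\frac1N\sum_i\min(f_i(x),T)-\EE\min(f(x),T)\Big|
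\le CT\sqrt{n/N}\le C\eps .
\]
Recall that $\Lambda\ge c$. Combining these estimates with Proposition
\ref{prop:reg} and homogeneity, we obtain:
\[
\frac1{N\Lambda}\sum_{i=1}^NQ_i(x)^{-p/2}=(1+O(\eps))\,\rho_K(x)^p
\qquad\forall x\neq0 .
\]
The left hand side defines a $p$-radial sum of $N$ ellipsoids. It remains to
replace $\eps$ by $c\eps$, dilate this sum, and insert the value of $\kappa$.
\end{proof}

\begin{rem}\label{rem:star}
Convexity cannot be dropped. Let $K$ be the $p$-radial sum of $M$ ellipsoids with
long semi-axes $v_1,\dots,v_M\in S^{n-1}$ on distinct lines, and with all other
semi-axes of length $\tau$. Suppose that $K\subset L\subset2K$, where $L$ has
$N<M$ summands. One summand contains two of the points $N^{-1/p}v_j$, and hence
their midpoint. For small $\tau$ this midpoint is not in $2K$.
\end{rem}

\section{The Optimality Theorem}\label{sec:lower}

\subsection{The dependence on the dimension}

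\begin{proof}[Proof of (1)]
The function $e^{-|t|}$ is a mixture of centered Gaussian functions. Hence
$e^{-\norm{x}_1}=\EE e^{-|Ax|^2}$ for a random invertible diagonal matrix $A$.
Integration along rays gives $\norm{x}_1^{-p}=c\,\EE|Ax|^{-p}$. By Dini's
theorem, the expectation may be restricted to a compact subset of $GL(n)$ with a
uniformly small error on the sphere. Passing to Riemann sums, we see that
$B_1^n\in\D_{-p}^n$.

Suppose now that $B_1^n\subset L\subset\frac65B_1^n$, where
$\rho_L^p=\sum_{i=1}^N\rho_{\E_i}^p$ and $\rho_{\E_i}(x)=|A_ix|^{-1}$. Let $\E$
be one of the $\E_i$, and let $h$ be its support function. As
$\E\subset\frac65B_1^n$, averaging $h^2$ over all sign vectors gives
$\sum_jh(e_j)^2\le(6/5)^2$.

Let $k=\lceil p\rceil$, let $J_1,\dots,J_k$ be independent and uniform in
$\{1,\dots,n\}$, and put $X=\frac1k\sum_le_{J_l}$. Then
$\rho_\E(X)\le kh(e_{J_l})$ for every $l$. Therefore:
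\[
\EE\,\rho_\E(X)^p\le k^p\big(\EE\,h(e_{J_1})^{p/k}\big)^k
\le\Big(\frac{6k}{5\sqrt n}\Big)^p .
\]
Since $\rho_L(X)\ge1$, summing over the ellipsoids gives $N\ge c_pn^{p/2}$.

For the linear bound, we cover $B_1^n$ by $C^N$ ellipsoids contained in
$\frac54B_1^n$. Fix an integer $b\ge2$ with $\frac65(1-1/b)^{-1/p}\le\frac54$.
Consider the vectors $s=(s_i)_{i=1}^N$ whose coordinates are non-negative
integer multiples of $1/(bN)$, with sum $|s|_1\in[1-1/b,1]$. There are at most
$\binom{(b+1)N}{N}\le(e(b+1))^N$ of them. Define:
\[
\mathcal F_s=\Big\{y:\sum_is_i^{1+2/p}|A_iy|^2\le|s|_1\Big\}.
\]
For $0\neq y\in\mathcal F_s$, Jensen's inequality gives:
\[
\rho_L(y)^p\ge\sum_{s_i>0}s_i\big(s_i^{2/p}|A_iy|^2\big)^{-p/2}\ge|s|_1 ,
\]
so $\mathcal F_s\subset\frac54B_1^n$. Given $0\neq x\in B_1^n$, obtain $s_i$ by
rounding down $\rho_{\E_i}(x)^p/\rho_L(x)^p$. Then $s_i^{2/p}|A_ix|^2\le1$ for
all $i$, so $x\in\mathcal F_s$.

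The ellipsoid of maximal volume in $B_1^n$ is $n^{-1/2}D_n$. The $n$-th root of
the ratio of their volumes tends to $\sqrt{2e/\pi}>1.3>\frac54$. Comparing
volumes, we get $N\ge c_pn$ for large $n$, and hence for all $n$.
\end{proof}

\subsection{The dependence on the accuracy}
Here constants may depend on $n$ and $k$. We first construct a convex body whose
representing measure is carried by few subspaces.

\begin{lem}\label{lem:body}
Let $n\ge6k+10$. There are an infinitely smooth convex body $K$ with
$\frac12\le\rho_K^k\le2$ on $S^{n-1}$, and a closed symmetric set
$S\subset S^{n-1}$, such that:
\begin{enumerate}
\item $\rho_K^k=R_{n-k}^*(d\mu)$, where $\mu\ge0$ is supported on subspaces $E$
with $E^\perp\cap S^{n-1}\subset S$.
\item $S$ does not contain the unit sphere of any $(k+1)$-dimensional subspace.
\end{enumerate}
\end{lem}
\begin{proof}
Metrize $G(n,k)$ by the Hausdorff distance between unit spheres. For small
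$\delta>0$, let $\beta$ be a smooth probability density supported in the
$\delta$-ball about some $P_0\in G(n,k)$, with
$\norm{\beta}_{C^r}\le C\delta^{-k(n-k)-r}$ for $r\le3$. Let $f(\theta)$ be the
average of $\beta$ over $\{P\subset\theta^\perp\}$. Thus $f$ is the image under
$R_{n-k}^*$ of the function $E\mapsto\beta(E^\perp)$.

The ball occupies a fraction at most $C\delta^{k(n-k-1)}$ of
$\{P\subset\theta^\perp\}$, and $R_{n-k}^*$ commutes with rotations. Therefore
$\norm{f}_{C^r}\le C\delta^{-k-r}$ for $r\le3$.

Let $U_1,\dots,U_M$ be independent Haar rotations, where
$M=\lceil\delta^{-2k-5}\rceil$. The function $\bar f=\frac1M\sum_jf\circ U_j^{-1}$
has expectation $1$. Consider a derivative of $\bar f-1$ of order at most two at
a given point. By Hoeffding's inequality, it exceeds $\delta^{1/4}$ in absolute
value with probability at most $2e^{-c\delta^{-1/2}}$. Using a
$\delta^{k+4}$-net and the $C^3$ bound, we see that
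$\norm{\bar f-1}_{C^2}\to0$ in probability as $\delta\to0$. So with probability
tending to $1$, the equation $\rho_K^k=\bar f$ defines a smooth convex body with
the required bounds.

Let $S_j$ be the closed $\delta$-neighborhood of $U_jP_0\cap S^{n-1}$ in the
sphere, and let $S=\bigcup_jS_j$. Then (1) holds. Each $S_j$ is covered by
$C\delta^{1-k}$ caps of radius $2\delta$. So the probability that some two of
the $S_j$ meet is at most:
\[
CM^2\delta^{2(1-k)}\delta^{n-1}\le C\delta^{n-6k-9}\to0 .
\]
We may thus assume that they are disjoint. The unit sphere of a
$(k+1)$-dimensional subspace is connected, so if it lies in $S$, it lies in a
single $S_j$. But it contains a vector orthogonal to $U_jP_0$. This proves (2).
\end{proof}

\begin{proof}[Proof of (2)]
Fix $K$ and $S$ from Lemma \ref{lem:body}; constants may now depend on them.
Choose a smooth even $\psi\ge0$ on $S^{n-1}$ whose zero set is $S$, and extend it
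to be homogeneous of degree $-k$. By Lemma \ref{lem:body}(2) and compactness,
$R_{k+1}\psi\ge c>0$. By Lemma \ref{lem:body}(1) and (\ref{eq:kold}):
\begin{equation}\label{eq:zero}
\int\psi^\wedge\rho_K^k\,d\sigma=\int R_{n-k}(\psi^\wedge)\,d\mu=0 .
\end{equation}

Let $\E$ be an ellipsoid. Write $\norm{x}_\E=|Ax|$, where $A$ is
positive-definite with eigenvalues $a_1\ge\dots\ge a_n$, and put
$w(\E)=(a_1\cdots a_k)^{-1}$. We claim that for all $t>0$:
\begin{equation}\label{eq:w}
\sigma(\rho_\E^k>t)\le C\,\frac{w(\E)}t,\qquad
\int\psi^\wedge\rho_\E^k\,d\sigma\ge c\,w(\E).
\end{equation}
In an eigenbasis of $A$, the inequality $\rho_\E(\theta)^k>t$ forces
$|\theta_i|<t^{-1/k}/a_i$ for $i\le k$. These $k$ coordinates have a bounded
joint density, which gives the first estimate.

For the second, let $B:V\to V'$ be an isomorphism of $d$-dimensional subspaces.
The substitution $v=B\theta/|B\theta|$ gives:
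\begin{equation}\label{eq:subst}
\int\psi(B\theta)\,d\sigma_V(\theta)
=\frac1{|\det B|}\int\psi(v)\,|B^{-1}v|^{k-d}\,d\sigma_{V'}(v).
\end{equation}
We have $(\rho_\E^k)^\wedge(v)=c(n,k)(\det A)^{-1}|A^{-1}v|^{k-n}$. By the
symmetry of the transform and (\ref{eq:subst}) with $d=n$:
\[
\int\psi^\wedge\rho_\E^k\,d\sigma=c(n,k)\int\psi(A\theta)\,d\sigma(\theta).
\]
Now let $V\in G(n,k+1)$ and $B=A|_V$. The singular values
$b_1\ge\dots\ge b_{k+1}$ of $B$ satisfy $b_i\le a_i$, and
$|B^{-1}v|^{-1}\ge b_{k+1}$ for $|v|=1$. So (\ref{eq:subst}) yields:
\[
\int\psi(A\theta)\,d\sigma_V(\theta)\ge\frac{R_{k+1}\psi(AV)}{b_1\cdots b_k}
\ge c\,w(\E).
\]
Averaging over $V$ proves (\ref{eq:w}).

Suppose that $K\subset L\subset(1+\eps)K$, where
$\rho_L^k=\sum_{i=1}^N\rho_{\E_i}^k$. By (\ref{eq:zero}) and (\ref{eq:w}):
\[
\sum_iw(\E_i)\le C\int\psi^\wedge(\rho_L^k-\rho_K^k)\,d\sigma\le C\eps .
\]
We finish by adding up the weak-type estimates, in the manner of Stein and Weiss
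\cite{SW}. Since $\rho_{\E_i}^k\le\rho_L^k\le C$ on the sphere:
\[
\frac12\le\sum_i\int\rho_{\E_i}^k\,d\sigma
\le\sum_i\left(\frac1{4N}+\int_{1/(4N)}^C\frac{Cw(\E_i)}t\,dt\right)
\le\frac14+C\eps\log(CN).
\]
Hence $N\ge c\,e^{c/\eps}$.
\end{proof}

\section{Appendix}

We prove the Covering Theorem. The tool is the classical Venetian blind
construction from the theory of Kakeya and Nikodym sets (see \cite{Falconer}),
in a form which keeps a path connected.

\begin{lem}\label{lem:blind}
Let $\pi_1,\dots,\pi_m$ be pairwise linearly independent linear functionals on
$\Real^2$. Let $U$ be an open set containing a segment, and let $\lambda>0$.
There are a polygonal path $\Gamma\subset U$ joining the endpoints of the
segment, and open sets $V_i\subset\Real$ of measure less than $\lambda$, such
that each $z\in\Gamma$ satisfies $\pi_i(z)\in V_i$ for all but at most one $i$.
\end{lem}
\begin{proof}
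We use induction on $m$; the case $m=1$ is trivial. Replace the segment by a
finite zigzag in $U$, on each piece of which $\pi_1$ or $\pi_2$ is constant.
Suppose that $\pi_i$ is constant on a given piece, and let $I$ be a short open
interval about its value. Apply the induction hypothesis to this piece, the open
set $U\cap\pi_i^{-1}(I)$ and the other $m-1$ functionals.

Concatenate the resulting paths. For each $i$, let $V_i$ be the union of all the
intervals and sets attached to $\pi_i$. There are finitely many of these, and
each may be given arbitrarily small measure.
\end{proof}

\begin{proof}[Proof of the Covering Theorem]
Let $m_j$, $j\in\mathbb Z$, be positive integers, to be chosen at the end. Fix
$j$, and take distinct points $t_1,\dots,t_{m_j}\in(0,1)$. Apply Lemma
\ref{lem:blind} with $\pi_i(a,b)=a+bt_i$ and $\lambda=1$ to the segment
$[4j-2,4j+2]\times\{0\}$ and its open $\frac12$-neighborhood. Call the resulting
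path $\Gamma_j$.

By compactness, there is $\tau_j>0$ with the following property. For each
$(a,b)\in\Gamma_j$ and all but at most one $i$, we have $a+bt\in V_i$ whenever
$|t-t_i|<\tau_j$. We may assume that these intervals of $t$ are disjoint and lie
in $(0,1)$. Put:
\[
A_j=\bigcup_i\,(t_i-\tau_j,t_i+\tau_j)\times\big([4j-1,4j+1]\setminus V_i\big).
\]
The area of $A_j$ is at least $2\tau_jm_j$. Let $\Gamma=\bigcup_j\Gamma_j$. For
$(a,b)\in\Gamma\setminus\Gamma_j$, the line $y=a+bt$ misses $A_j$. Thus for
every $(a,b)\in\Gamma$:
\begin{equation}\label{eq:short}
\text{the set }\{t:(t,a+bt)\in A_j\}\text{ has measure at most }2\tau_j .
\end{equation}

Let $d=n-k-1\ge1$, and write the points of $\Real^n$ as
$(s,x,y,w)\in\Real\times\Real^d\times\Real\times\Real^{k-1}$. Let $Z$ be the
closure in $G(n,n-k)$ of the family:
\[
E(a,b,v)=\{y=as+bx_1,\ w=sv\},\qquad(a,b)\in\Gamma,\ v\in\Real^{k-1}.
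\]
The set $\Gamma$ is closed and connected. On it $|b|\le\frac12$, while $a$ is
unbounded in both directions. So the family covers $\{s\ne0\}$, and by
compactness $Z$ covers the sphere. The remaining members of $Z$ are limits with
$|a|+|v|\to\infty$, and they lie in $\{s=0\}$.

Let $B_j\subset S^{n-1}$ be the radial projection of the set of points
$(1,x,y,w)$ for which $(x_1,y)\in A_j$ and all remaining coordinates of $x$ and
$w$ lie in $[0,1]$. Then $\sigma(B_j)\ge c_j\tau_jm_j$, where $c_j>0$ depends
only on $n$ and $j$. By (\ref{eq:short}), $\sigma_E(B_j)\le C_n\tau_j$ for all
$E\in Z$. So if $\mu\ge0$ is supported in $Z$ and $R_{n-k}^*(d\mu)\ge1$, then:
\[
c_j\tau_jm_j\le\sigma(B_j)\le\int_Z\sigma_E(B_j)\,d\mu(E)\le C_n\tau_j\,\mu(Z).
\]
Choosing $m_j>|j|/c_j$ forces $\mu(Z)=\infty$.
\end{proof}

\begin{thebibliography}{BLM89}

\bibitem[BLM89]{BLM} J.~Bourgain, J.~Lindenstrauss and V.~Milman,
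\emph{Approximation of zonoids by zonotopes}, Acta Math. \textbf{162} (1989),
73--141.

\bibitem[DK26]{DK} F.~Dai and E.~Kosov, \emph{Weighted empirical approximation
of $L_p$ norms for $p\in(1,2)$}, arXiv:2612.02223.

\bibitem[Fal86]{Falconer} K.~J.~Falconer, \emph{Sets with prescribed projections
and Nikodym sets}, Proc. London Math. Soc. \textbf{53} (1986), 48--64.

\bibitem[GW95]{GW} P.~Goodey and W.~Weil, \emph{Intersection bodies and
ellipsoids}, Mathematika \textbf{42} (1995), 295--304.

\bibitem[GZ99]{GZ} E.~Grinberg and G.~Zhang, \emph{Convolutions, transforms, and
convex bodies}, Proc. London Math. Soc. \textbf{78} (1999), 77--115.

\bibitem[KK05]{KK} N.~J.~Kalton and A.~Koldobsky, \emph{Intersection bodies and
$L_p$-spaces}, Adv. Math. \textbf{196} (2005), 257--275.

\bibitem[Kol00]{Koldobsky} A.~Koldobsky, \emph{A functional analytic approach to
intersection bodies}, Geom. Funct. Anal. \textbf{10} (2000), 1507--1526.

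\bibitem[Kol05]{KoldobskyBook} A.~Koldobsky, \emph{Fourier Analysis in Convex
Geometry}, Amer. Math. Soc., 2005.

\bibitem[LLX26]{LLX} C.~Lin, Y.-D.~Liu and G.~Xiong, \emph{An affirmative
solution to the generalized Busemann--Petty problem with subspace dimensions $2$
and $3$}, arXiv:2608.05621.

\bibitem[Lut88]{Lutwak} E.~Lutwak, \emph{Intersection bodies and dual mixed
volumes}, Adv. Math. \textbf{71} (1988), 232--261.

\bibitem[Mil06]{Milman1} E.~Milman, \emph{Generalized intersection bodies},
J. Funct. Anal. \textbf{240} (2006), 530--567.

\bibitem[Mil08]{Milman2} E.~Milman, \emph{Generalized intersection bodies are
not equivalent}, Adv. Math. \textbf{217} (2008), 2822--2840.

\bibitem[PT26]{PT} D.~M.~Pellegrino and E.~V.~Teixeira, \emph{Sharp
discretization of $L_p$ norms}, arXiv:2611.40087.

\bibitem[RR26]{RR} V.~Reis and T.~Rothvoss, \emph{Linear-size $\ell_1$
sparsifiers}, arXiv:2606.28147.

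\bibitem[Sch87]{Schechtman} G.~Schechtman, \emph{More on embedding subspaces of
$L_p$ in $\ell_r^n$}, Compositio Math. \textbf{61} (1987), 159--169.

\bibitem[SW69]{SW} E.~M.~Stein and N.~J.~Weiss, \emph{On the convergence of
Poisson integrals}, Trans. Amer. Math. Soc. \textbf{140} (1969), 35--54.

\bibitem[SZ01]{SZ} G.~Schechtman and A.~Zvavitch, \emph{Embedding subspaces of
$L_p$ into $\ell_p^N$, $0<p<1$}, Math. Nachr. \textbf{227} (2001), 133--142.

\bibitem[Tal90]{Talagrand} M.~Talagrand, \emph{Embedding subspaces of $L_1$ into
$\ell_1^N$}, Proc. Amer. Math. Soc. \textbf{108} (1990), 363--369.

\bibitem[Ver18]{Vershynin} R.~Vershynin, \emph{High-Dimensional Probability},
Cambridge Univ. Press, 2018.

\bibitem[War68]{Warren} H.~E.~Warren, \emph{Lower bounds for approximation by
nonlinear manifolds}, Trans. Amer. Math. Soc. \textbf{133} (1968), 167--178.

\bibitem[Zha96]{Zhang} G.~Zhang, \emph{Sections of convex bodies}, Amer. J.
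Math. \textbf{118} (1996), 319--340.

\end{thebibliography}

\end{document}
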